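# The unipotent Jordan blocks of the monodromy at infinity of a polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimca and Saito bounded the size of the Jordan blocks for the eigenvalue 1 of the monodromy at infinity of a polynomial by the top weight of the cohomology of the general fiber. We prove a separate bound for each block, in terms of the weights of the monodromy coinvariants. No tameness is assumed. We then show that this is the only restriction: in each cohomological degree we determine exactly which collections of block sizes and Hodge types occur. We also sharpen the Dimca–Saito theorem for morphisms to curves.

## 1. Introduction

Cohomology has rational coefficients. Let $f:X=\mathbb C^{n+1}\to\mathbb C$ be a nonconstant polynomial, put $X_s=f^{-1}(s)$, and fix $j\ge1$. Over a suitable Zariski-open set $S^\circ\subset\mathbb C$, the groups $H=H^j(X_s)$ form an admissible variation of mixed Hodge structure.

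Let $G=\pi_1(S^\circ,s)$. The space of coinvariants $H_G$ is a quotient mixed Hodge structure of $H$. Let $T$ be the monodromy at infinity. A *block* means a Jordan block of $T$ for the eigenvalue 1, and $\nu_{\ge r}$ is the number of blocks of size at least $r$.

### Known results

1. Let $j+m'$ be the top weight of $H$. Dimca and Saito [DS1, Theorems 0.1 and 0.4] proved that every block has size at most $m'$. One has $m'\le\min(j,m_s)$, where $m_s$ is the maximal multiplicity of the boundary divisor of a good compactification of $X_s$.
2. Dimca and Némethi [DN] proved $H_j(X_s)^G=H_j(X_s)^T$. Dually, the total number of blocks is $\dim H_G$.
3. If $f$ is cohomologically tame and $j=n$, the number of blocks of size $r$ is $\dim\operatorname{Gr}^W_{n+r}H$. This is due to Dimca, Sabbah and Saito; see [Di], [DS1, Theorem 0.3], [DS2] and Sabbah's appendix to [MT1]. For convenient nondegenerate polynomials there are combinatorial formulas [MT1], [St].

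For non-tame polynomials, the bounds of Matsui–Takeuchi [MT2] and the formulas of Takeuchi–Tibăr [TT] exclude the eigenvalue 1. Maxim and Messina [MM] bound the rank of $T-1$ in the first possibly nonzero degree by transversal Milnor data. As far as I know, item 1 has remained the best bound on block sizes in terms of the general fiber for arbitrary $f$.

### New results

Let $V$ be the generalized 1-eigenspace of $T$, with its limit mixed Hodge structure. The operator $N=\log(T|_V)$ is a morphism of type $(-1,-1)$. By strictness, it has the same Jordan type on $V$ as on
$$\operatorname{Gr}^WV_{\mathbb C}=\bigoplus V^{p,q}.$$
This bigraded $\mathbb C[N]$-module is a direct sum of strings $\langle v,Nv,\dots,N^{r-1}v\rangle$ with $v\in V^{p,q}$. We call such a string a block of **type** $(r;p,q)$. The number $b(r;p,q)$ of blocks of that type does not depend on the decomposition. Complex conjugation gives $b(r;p,q)=b(r;q,p)$.

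Call $(r;p,q)$ **allowed** if
$$1\le r\le p+q-j\qquad\text{and}\qquad p,q\le j .$$

**Theorem A.** *For every polynomial, every block has an allowed type, and $\sum_r b(r;p,q)=h^{p,q}(H_G)$. In particular,*
$$\nu_{\ge r}\le\dim\big(H_G/W_{j+r-1}H_G\big)\qquad\text{for all } r\ge1. \tag{1}$$

The equality is the Hodge-theoretic form of item 2. The new assertion is $r\le p+q-j$ for each individual block. Item 1 is the case $r=m'+1$ of (1), and the tame polynomials of item 3 give equality in (1).

Even for the maximal size, the gain is unbounded. Example 12 has $m'\ge j-2$ and $V\neq0$, while (1) shows that all its blocks have size 1.

**Theorem B.** *Fix $j\ge1$. Let $\beta(r;p,q)$ be nonnegative integers, indexed by the allowed types, with $\beta(r;p,q)=\beta(r;q,p)$. Then there is a polynomial for which $b=\beta$ on $H^j(X_s)$. If $\beta$ consists of one block with $p=q$, or of one conjugate pair of blocks, one can take $n=j$.*

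Thus Theorems A and B classify the bigraded modules $(\operatorname{Gr}^WV_{\mathbb C},N)$ that occur in degree $j$. For general $\beta$ the construction lets $n$ grow. We do not classify the possibilities with both $n$ and $j$ fixed.

**Theorem C.** *Let $f:X\to S$ be a morphism from any complex algebraic variety to a smooth connected affine curve. Suppose that $H=H^j(X_s)$ has weights $\ge w$ for general $s$. Let $\nu_{\ge r}$ count the blocks at all points of $\overline S\setminus S$ together. Then, for $r\ge2$,*
$$\nu_{\ge r}\le\dim\big(H_G/W_{w+r-1}\big)+\dim\big(H^{j+1}(X)/W_{w+r}\big).$$

Theorem 0.4 of [DS1] says that the blocks have size at most $w'-w$ if $H$ has weights in $[w,w']$, with $w<w'$, and $H^{j+1}(X)$ has weights $\le w'$. Taking $r=w'-w+1$ in Theorem C gives the same conclusion under weaker hypotheses. The upper bound $w'$ is needed only for $H_G$, and $H^{j+1}(X)$ may have weights up to $w'+1$.

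## 2. Proofs of Theorems A and C

Let $S$ be a smooth connected affine curve with smooth compactification $\overline S$, and put $\Sigma=\overline S\setminus S$. Let $H$ be an admissible variation on a dense open set $S^\circ\subset S$.

Write $V=V(H)$ for the direct sum, over $\sigma\in\Sigma$, of the unipotent parts of the limit mixed Hodge structures. Put $C=V/NV$ and $\operatorname{Gr}_k=\operatorname{Gr}^W_k$. Then
$$h^{p,q}(C)=\sum_r b(r;p,q).$$
The *center* of a block of type $(r;p,q)$ is $p+q-r+1$, the average of its weights.

We use the following standard facts.

* **(H1)** The functor $H\mapsto V(H)$ is exact. If $H$ is pure of weight $i$, all blocks have center $i$ ([Sch], [SZ]).
* **(H2)** The map $H\to H_G$ is a morphism of variations onto a constant variation. This is the theorem of the fixed part [SZ], applied to the dual of $H$.
* **(H3)** Let $\iota:S\to\overline S$ and $i:\Sigma\to\overline S$ be the inclusions. If a mixed Hodge module $M$ on $S$ restricts to $H[1]$ on $S^\circ$, then $H^0(\Sigma,i^*\iota_*M)=C(-1)$ ([Sa, 2.24], [DS1, (1.4.3)]).
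* **(H4)** For $f:X\to S$ and $M={}^pH^{j+1}f_*\mathbb Q_X$, the group $H^0(S,M)$ is a mixed Hodge substructure of $H^{j+1}(X)$ ([DS1, (2.3.1)]).

The summand of $C$ at $\sigma$ is $H/(T_\sigma-1)H$. So (H1) and (H2) give an exact sequence of mixed Hodge structures
$$0\to K\to C\to H_G\to0, \tag{2}$$
which defines $K$.

**Proposition 1.** *Suppose $H$ has weights $\ge w$. Then all blocks have center $\ge w$. Let $e_r$ be the number of blocks of size $r$ and center exactly $w$. If $r\ge2$, or if $r=1$ and $W_wH_G=0$, then*
$$e_r\le\dim\operatorname{Gr}_{w+r-1}K .$$

*Proof.* Inspecting one string at a time shows that all blocks have center $\ge w$ if and only if the following condition holds:

$(L_w)$: the map $N^k:\operatorname{Gr}_{w+k}V\to\operatorname{Gr}_{w-k}V$ is surjective for every $k\ge0$.

This condition is stable under extensions. By (H1), it holds for the limit of every pure variation of weight $\ge w$. Hence it holds for $V$, which proves the first assertion.

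Put
$$Q=\operatorname{Gr}_{w-r+1}V\,\big/\,N^r\operatorname{Gr}_{w+r+1}V .$$
A string contributes to $Q$ exactly when it contains the weight $w-r+1$ and its top weight is at most $w+r-1$. Since its center is at least $w$, this happens exactly when its bottom weight is $w-r+1$ and its top weight is $w+r-1$. Therefore $\dim Q=e_r$.

Let $V'=V(W_wH)\subset V$. By the first assertion, $V'$ satisfies $(L_w)$ and $V/V'$ satisfies $(L_{w+1})$. Use the latter with $k=r$ and the former with $k=r-1$. This gives
$$\operatorname{Gr}_{w-r+1}V=N^r\operatorname{Gr}_{w+r+1}V+N^{r-1}\operatorname{Gr}_{w+r-1}V' .$$
So the composite
$$\operatorname{Gr}_{w+r-1}V'\longrightarrow\operatorname{Gr}_{w+r-1}C\xrightarrow{\ N^{r-1}\ }Q$$
is surjective. The second arrow is well defined by the definition of $Q$.

By (H2), the image of $V'$ in $H_G$ lies in $W_wH_G$, which is pure of weight $w$. Under either hypothesis, the map $\operatorname{Gr}_{w+r-1}V'\to\operatorname{Gr}_{w+r-1}H_G$ is therefore zero. By (2), the first arrow above has image in $\operatorname{Gr}_{w+r-1}K$. Hence this space surjects onto $Q$. ∎

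**Lemma 2.** *In the setting of Theorem C, $K(-1)$ is a subquotient of the mixed Hodge structure $H^{j+1}(X)$.*

*Proof.* Take $M$ as in (H4). For $S^\circ$ small enough, $M$ restricts to $H[1]$. The triangle $\iota_!M\to\iota_*M\to i_*i^*\iota_*M$ and (H3) give an exact sequence of mixed Hodge structures
$$H^0(S,M)\to C(-1)\xrightarrow{\ \partial\ }H^1_c(S,M).$$
Let $\Delta_\sigma^*$ be a small punctured disc at $\sigma$. Then $\partial$ factors through the boundary map
$$C(-1)=\bigoplus_\sigma H^1(\Delta^*_\sigma,H)\to H^2_c(S^\circ,H)=H_G(-1).$$
By Poincaré duality this is the natural projection, up to sign. Thus $K(-1)\subset\ker\partial$. Finally, $\ker\partial$ is a quotient of $H^0(S,M)$, which embeds in $H^{j+1}(X)$ by (H4). ∎

**Proof of Theorem C.** By Proposition 1, a block of size $\ge r$ has top weight $\ge w+r-1$. Equality forces size $r$ and center $w$. Using Proposition 1 and (2), we obtain
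$$\nu_{\ge r}\le e_r+\dim(C/W_{w+r-1})\le\dim(K/W_{w+r-2})+\dim(H_G/W_{w+r-1}).$$
Lemma 2 gives $\dim(K/W_{w+r-2})\le\dim(H^{j+1}(X)/W_{w+r})$. ∎

**Proof of Theorem A.** Since $H^{j+1}(X)=0$, Lemma 2 gives $K=0$. So $C\cong H_G$, which proves the equality in the theorem.

As $X_s$ is smooth, the Hodge types $(p,q)$ of $H$ satisfy $p,q\le j$ and $p+q\ge j$ [De, 8.2.4]. In particular $p,q\le j$ for every block.

We claim that $W_jH_G=0$. Choose a smooth projective compactification $Y$ of $X$ on which $f$ extends to a morphism to $\mathbb P^1$. Shrink $S^\circ$ so that this morphism is smooth over $S^\circ$ and each fiber $Y_s$ compactifies $X_s$. Then $W_jH$ is the image of $H^j(Y_s)$ [De, 3.2.17]. By strictness, $W_jH_G$ is the image of $H^j(Y_s)\to H_G$.

The $G$-module $H^j(Y_s)$ is semisimple [De, 4.2.6], so this image is also the image of $H^j(Y_s)^G$. By the global invariant cycle theorem [De, 4.1.1], the invariant classes come from $H^j(Y)$. Their restrictions to $X_s$ factor through $H^j(X)=0$. This proves the claim.

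Proposition 1 with $w=j$ now gives $e_r=0$ for all $r\ge1$. So every block has center $p+q-r+1\ge j+1$, that is, $r\le p+q-j$. Inequality (1) follows. ∎

The proof applies to any dominant function on a smooth connected quasi-projective variety $X$ with $H^j(X)=H^{j+1}(X)=0$.

## 3. Consequences

In this section $f$ is a polynomial. The first corollary is a counting version of the bound $\min(j,m_s)$.

Choose $Y$ as above so that $Y\setminus X$ is a simple normal crossing divisor. Let $D^{(k)}$ be the disjoint union of the $k$-fold intersections of its components, and let $D^{(k)}_s$ be its fiber over a general $s$.

**Corollary 3.** $\displaystyle\ \nu_{\ge r}\le\sum_{k\ge r}\dim H^{j-k}(D_s^{(k)})^G$.

*Proof.* By the weight spectral sequence, the trivial $G$-module $\operatorname{Gr}_{j+k}H_G$ is a subquotient of the semisimple $G$-module $H^{j-k}(D^{(k)}_s)$. Apply (1). ∎

Theorem A also gives a lower bound and a criterion for equality. Let $\mu_i$ be the multiplicity of 1 in the characteristic polynomial of $T$ on $\operatorname{Gr}_iH$. Put
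$$\delta=\sum_i(i-j-1)\mu_i .$$

**Corollary 4.** *We have $\delta\ge0$, and*
$$\nu_{\ge r}\ge\dim(H_G/W_{j+r-1})-\delta\qquad\text{for all }r\ge1.$$
*Equality holds in (1) for all $r$ if and only if $\delta=0$. In that case there are exactly $\dim\operatorname{Gr}_{j+r}H_G$ blocks of size $r$.*

*Proof.* Compute $\sum_k(k-j-1)\dim\operatorname{Gr}_kV$ first by (H1), and then string by string. The result is
$$\delta=\sum_{r,p,q} r\,(p+q-j-r)\,b(r;p,q).$$
By Theorem A every term is nonnegative. So at most $\delta$ blocks have $r<p+q-j$, and there is no such block exactly when $\delta=0$. ∎

**Corollary 5.** *Nonnegative integers $h^{p,q}$ are the Hodge numbers of $V$ in degree $j$ for some polynomial if and only if they are symmetric, vanish outside $[1,j]^2$, and satisfy*
$$h^{p,q}\le\min\big(h^{p+1,q+1},\,h^{j+1-q,\,j+1-p}\big)\qquad\text{for }p+q\le j .$$

*Proof.* A string of allowed type lies in $[1,j]^2$. The inequalities follow from $(L_{j+1})$.

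Conversely, for $p,q\ge1$ with $p+q\le j+1$, take $h^{p,q}-h^{p-1,q-1}$ blocks of type
$$(j+2-p-q;\ j+1-q,\ j+1-p).$$
Together they contribute $h^{p,q}$ in each bidegree with $p+q\le j+1$. They contribute $h^{j+1-q,j+1-p}\le h^{p,q}$ in each bidegree with $p+q>j+1$. Fill the remainder with blocks of size 1, and apply Theorem B. ∎

**Remark 6 (other eigenvalues).** Let $s_0\in S^\circ$, and let $X^{[e]}$ be the cyclic cover $z^e=f(x)-s_0$. The function $z$ on $X^{[e]}$ has monodromy at infinity $T^e$. It has the same monodromy group as $f$, because the base change is totally ramified at a point of $S^\circ$. By Theorem C, for $r\ge 2$ the number of Jordan blocks of $T$ of size $\ge r$, over all eigenvalues with $\lambda^e=1$, is at most
$$\dim(H_G/W_{j+r-1})+\dim\big(H^{j+1}(X^{[e]})/W_{j+r}\big).$$

## 4. Proof of Theorem B

A regular function $h$ on a variety $Z$ is a topological fiber bundle outside a finite set of values [V]. For general $s$, put $Z_s=h^{-1}(s)$ and
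$$H^i(Z,h):=H^i(Z,Z_s).$$
These groups form admissible variations, so the types of their blocks at infinity are defined. The numbers $b(r;p,q)$ are additive in direct sums, and do not change when a constant is added to $h$.

We first reduce the theorem to realizing one block, or one conjugate pair, on an open subset of an affine space.

### 4.1. Three general lemmas

The first lemma is a form of the Dwork–Cayley trick; compare [DMSS].

**Lemma 7.** *Let $A=\mathbb C\times\mathbb C^k$, with first coordinate $t$. Let $Z=\{g_1=\dots=g_l=0\}\subsetneq A$, and put $U=A\setminus Z$. For the polynomial*
$$f=t+y_1g_1+\dots+y_lg_l\quad\text{on }X=A\times\mathbb C^l,$$
*there is an isomorphism of variations $H^j(X_s)\cong H^j(U,t)$ for every $j\ge1$.*

*Proof.* Take $s$ general, so that $X_s$ is smooth of dimension $k+l$. The zero set of $y:X_s\to\mathbb C^l$ is $A_s\cong\mathbb C^k$. The map $y$ is a submersion along $A_s$, because $\partial f/\partial t=1$ there.

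Let $X'_s\subset X_s$ be the open part lying over $U$. Its complement is $Z_s\times\mathbb C^l$, and $X'_s\cap A_s=U_s$. We have morphisms of pairs, algebraic in $s$:
$$(X_s,A_s)\longleftarrow(X'_s,U_s)\longrightarrow(U,U_s).$$
Since $A_s$ is contractible, it suffices to show that both induce isomorphisms in cohomology. The right one does, because $X'_s\to U$ is a bundle of affine spaces.

For the left one, it is equivalent to show that the restriction
$$H^i(X_s,X'_s)\to H^i(A_s,U_s)$$
is bijective for all $i$. Alexander duality identifies this restriction with the map of Borel–Moore homology groups
$$H^{BM}_{2k+2l-i}(Z_s\times\mathbb C^l)\to H^{BM}_{2k-i}(Z_s)$$
given by cap product with the Thom class of $A_s$ in $X_s$. That Thom class is the pullback under $y$ of the generator of $H^{2l}(\mathbb C^l,\mathbb C^l\setminus0)$. So the map is the inverse of the Künneth isomorphism. ∎

**Lemma 8 (direct sums).** *For $i=1,2$, let $U_i\subset\mathbb C\times\mathbb C^{k_i}$ be a nonempty Zariski-open set with $H^e(U_i,t)=0$ for $e<j$. After translating each $U_i$ in the $t$-direction, the open set*
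$$U=U_1\times_{\mathbb C}U_2\subset\mathbb C\times\mathbb C^{k_1+k_2}$$
*satisfies $H^e(U,t)=0$ for $e<j$, and*
$$H^j(U,t)\cong H^j(U_1,t)\oplus H^j(U_2,t)$$
*as variations.*

*Proof.* Outside a finite set $B_i$, the map $t:U_i\to\mathbb C$ is a fiber bundle with connected nonempty fiber. Translate so that $B_1\subset\{\operatorname{Re}t<-1\}$ and $B_2\subset\{\operatorname{Re}t>1\}$. Put
$$D_1=\{\operatorname{Re}t<1\},\qquad D_2=\{\operatorname{Re}t>-1\},$$
and take a general $s\in D_1\cap D_2$. The family $U$ is trivial over the strip $D_1\cap D_2$. So Mayer–Vietoris gives
$$H^*(U,U_s)=H^*(U|_{D_1},U_s)\oplus H^*(U|_{D_2},U_s).$$

The family $U_2$ is trivial over $D_1$. Hence
$$(U|_{D_1},U_s)\cong(U_1|_{D_1},U_{1,s})\times U_{2,s}.$$
Also $H^*(U_1,U_{1,s})=H^*(U_1|_{D_1},U_{1,s})$, because $U_1$ is trivial over $D_2$.

By the Künneth formula, the first summand vanishes in degrees below $j$. In degree $j$, the map $\mathrm{pr}_1^*$ identifies it with $H^j(U_1,U_{1,s})$. The component of $\mathrm{pr}_2^*$ in this summand factors through $H^j(U_2|_{D_1},U_{2,s})=0$.

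The same holds with the indices exchanged. So the morphism of variations $\mathrm{pr}_1^*+\mathrm{pr}_2^*$ is bijective in degree $j$. ∎

The third lemma is the global Thom–Sebastiani formula; compare [Né]. We include a proof for arbitrary varieties.

**Lemma 9.** *There is an isomorphism of graded vector spaces*
$$H^*(Z_1\times Z_2,h_1+h_2)\cong H^*(Z_1,h_1)\otimes H^*(Z_2,h_2)$$
*under which $T=T_1\otimes T_2$.*

*Proof.* For $R$ large and $|\zeta|=1$, we have $H^*(Z,h)=H^*(Z,\{\operatorname{Re}\zeta h>R\})$. Moving $\zeta$ once around the circle, in the appropriate direction, gives $T$.

In $Z_1\times Z_2$ put
$$O_i=\{\operatorname{Re}\zeta h_i>R\},\qquad O=\{\operatorname{Re}\zeta(h_1+h_2)>2R\}.$$
Then $O_1\cap O_2\subset O\subset O_1\cup O_2$. Trivialize $h_1$ over the half-plane. Both $O\cap O_1$ and $O_1$ become bundles of half-planes over $Z_{1,s}\times Z_2$. So the inclusion $O\cap O_1\subset O_1$ is a homotopy equivalence. The same holds for $O_2$.

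Mayer–Vietoris gives
$$H^*(Z_1\times Z_2,O_1\cup O_2)\cong H^*(Z_1\times Z_2,O).$$
Now apply the Künneth formula for pairs. All these maps are defined in the family over the circle, so they commute with monodromy. ∎

### 4.2. The building blocks

To control Hodge types we use an affine version of the quotient varieties of Cynk and Hulek [CH]. Schreieder [Schr] used related quotients to prescribe Hodge numbers of projective manifolds. For $a\ge1$, let
$$F_a=\Big\{z^3=\prod_{i=1}^a(x_i^2-1)\Big\}\subset\mathbb C^{a+1}.$$

**Lemma 10.**

1. *$F_a$ is the quotient of a smooth irreducible affine variety by a finite group.*
2. *$H^a(F_a)$ has dimension 2 and Hodge types $(a,0)$ and $(0,a)$.*
3. *$H^*(F_a,x_1)$ is concentrated in degree $a$. It has exactly two blocks, both of size 1.*

*Proof.* The curve $E=\{z^3=x^2-1\}$ is an elliptic curve minus one point. The group $\mu_3$ acts on $z$, and the quotient is the $x$-line. So $\mu_3$ acts on $H^{1,0}$ and $H^{0,1}$ by the two nontrivial characters.

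Let $\Gamma$ be the kernel of the product map $\mu_3^a\to\mu_3$. A character $(\chi_1,\dots,\chi_a)$ of $\mu_3^a$ is trivial on $\Gamma$ exactly when all the $\chi_i$ are equal. Applied to the coordinate ring, this gives $E^a/\Gamma=F_a$, with $z=z_1\cdots z_a$. Applied to cohomology, it gives
$$H^a(F_a)_{\mathbb C}=(H^{1,0})^{\otimes a}\oplus(H^{0,1})^{\otimes a}.$$
This proves 1 and 2.

The group $H^*(E,x)$ lies in degree 1 and fits into the exact sequence
$$0\to\widetilde H^0(E_s)\to H^1(E,x)\to H^1(E)\to0 .$$
Both $\mu_3$ and $T$ permute the three points of $E_s$ cyclically. Hence the trivial character of $\mu_3$ does not occur in $H^1(E,x)$. Moreover, the generalized 1-eigenspace of $T$ maps isomorphically onto $H^1(E)$, on which $T$ is trivial.

Finally,
$$H^*(F_a,x_1)=\big(H^*(E,x)\otimes H^*(E)^{\otimes(a-1)}\big)^\Gamma ,$$
with $T$ acting on the first factor only. In an invariant tensor of eigenvectors, all factors have the same nontrivial character. So all of them have degree 1. The generalized 1-eigenspace is $(H^1(E)^{\otimes a})^\Gamma$, with trivial action of $T$. This proves 3. ∎

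Let $F_0$ be a point, with the function $x_1=0$.

To control sizes we use the Laurent polynomial mirror to projective space.

**Fact.** *For $\varphi_r=u_1+\dots+u_{r-1}+(u_1\cdots u_{r-1})^{-1}$, the group $H^*((\mathbb C^*)^{r-1},\varphi_r)$ is concentrated in degree $r-1$, and $T$ acts on it as a single unipotent Jordan block of size $r$.*

For $r\ge3$ this is the case $w_0=\dots=w_{r-1}=1$ of Douai–Sabbah [DoS]; see §1 and the end of §3 there. For $r=1$ it is trivial. For $r=2$, the two points of the fiber are close to $s$ and $1/s$, and they turn once around $0$ in opposite directions. So $T$ changes a path joining them by twice a generator of $H_1(\mathbb C^*)$.

**Proposition 11.** *Let $(r;p,q)$ be allowed, with $p\ge q$, and put $c=j-p+1$. There is a proper closed subset $Z\subset A=\mathbb C^{j+1-c}$, defined by $c$ equations, and a coordinate $t$ on $A$, with the following properties. For $U=A\setminus Z$, the group $H^*(U,t)$ is concentrated in degree $j$. It has one block of type $(r;p,q)$, one of type $(r;q,p)$ if $p\neq q$, and no other blocks.*

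*Proof.* Put
$$m=p+q-j,\qquad a=p-q,\qquad d=m-1+a .$$
Then $1\le r\le m$, $c\ge1$ and $d+2c=j+1$. Define
$$Z=F_a\times(\mathbb C^*)^{m-1},\qquad \varphi=u_1+\dots+u_{m-1}+\frac1{u_1\cdots u_{r-1}},\qquad h=x_1+\varphi .$$
The variety $Z$ is irreducible and affine, of dimension $d$.

*Step 1: the blocks of $(Z,h)$.* The pair $(Z,h)$ is the Thom–Sebastiani sum of $(F_a,x_1)$, of $((\mathbb C^*)^{r-1},\varphi_r)$, and of $m-r$ copies of $(\mathbb C^*,u)$. The group $H^*(\mathbb C^*,u)$ is one-dimensional, lies in degree 1, and has trivial monodromy.

By Lemmas 9 and 10 and the Fact, $H^*(Z,h)$ is concentrated in degree $d$. It has exactly $\varepsilon$ blocks, all of size $r$, where $\varepsilon=1$ if $a=0$ and $\varepsilon=2$ otherwise.

The general fiber $Z_s$ is empty or affine of dimension $d-1$. So $H^d(Z,h)$ surjects onto the constant variation
$$H^d(Z)=H^a(F_a)(1-m),$$
which has dimension $\varepsilon$. Passing to the limit gives a surjective morphism of mixed Hodge structures $V/NV\to H^d(Z)$, where $V=V(H^d(Z,h))$. Both sides have dimension $\varepsilon$, so it is an isomorphism. The blocks therefore have type $(r;m-1+a,m-1)$ and its conjugate.

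*Step 2: $Z$ is a closed hypersurface in $\mathbb C^{d+1}$ on which $h$ is the restriction of a coordinate.*

Suppose $a\ge1$. Put $\tau=u_1\cdots u_{m-1}$, so that $\tau\varphi$ is a polynomial. On $\mathbb C^{a+1}\times(\mathbb C^*)^{m-1}$, replace the coordinates $x_1$ and $z$ by
$$t=x_1+\varphi,\qquad v=z-\tau^{-1}.$$
After multiplication by $\tau^3$, the equation of $Z$ becomes
$$(1+\tau v)^3=\tau\,\big((\tau t-\tau\varphi)^2-\tau^2\big)\prod_{i=2}^a(x_i^2-1).$$
This is a polynomial equation with no solution on $\tau=0$. So it defines $Z$ as a closed hypersurface in $\mathbb C^{a+1}\times\mathbb C^{m-1}=\mathbb C^{d+1}$, and $h=t$.

Suppose $a=0$ and $m\ge2$. Write $Z=\{u_0u_1\cdots u_{m-1}=1\}\subset\mathbb C^m$. The last term of $\varphi$ equals $u_0u_r\cdots u_{m-1}$ if $r\ge2$, and equals $1$ if $r=1$. In both cases $h$ is $u_1$ plus a polynomial in the other variables. So it is a coordinate.

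If $a=0$ and $m=1$, take $Z$ to be the point $t=1$ of $\mathbb C$.

*Step 3: the complement.* Embed $\mathbb C^{d+1}$ as $\mathbb C^{d+1}\times0$ in
$$A=\mathbb C^{d+1}\times\mathbb C^{c-1}=\mathbb C^{j+1-c}.$$
Then $Z$ has codimension $c$ in $A$ and is defined by $c$ equations.

By Lemma 10, $Z$ is a rational homology manifold. So, for the inclusion $i_Z:Z\to A$, duality gives $i_Z^!\mathbb Q_A=\mathbb Q_Z(-c)[-2c]$ in the derived category of mixed Hodge modules. The localization triangle for $Z$ and $U$ commutes with restriction to a general hyperplane $A_s$, by generic base change. It therefore gives the relative Gysin sequence of variations
$$\cdots\to H^e(A,t)\to H^e(U,t)\to H^{e+1-2c}(Z,h)(-c)\to H^{e+1}(A,t)\to\cdots .$$
Here $H^*(A,t)=0$. Hence $H^*(U,t)$ is concentrated in degree $d+2c-1=j$, where it equals $H^d(Z,h)(-c)$. Since $m-1+a+c=p$ and $m-1+c=q$, the types are as required. ∎

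### 4.3. End of the proof

If $\beta=0$, take a linear polynomial. Otherwise, split $\beta$ into single blocks with $p=q$ and conjugate pairs with $p\ne q$. Proposition 11 realizes each of these on an open subset of an affine space.

Repeated use of Lemma 8 gives one open set $U\subset\mathbb C\times\mathbb C^k$ such that $H^j(U,t)$ has $b=\beta$. Lemma 7, applied to any equations for the complement of $U$, gives the required polynomial.

For a single block or a single pair, the polynomial has $(j+1-c)+c=j+1$ variables, so $n=j$. This proves Theorem B. ∎

**Example 12 (comparison with the Dimca–Saito bound).** Let $j\ge4$, and put
$$Z=\mathbb C\times(\mathbb C^*)^{j-2},\qquad h=x^2+u_1+\dots+u_{j-2}.$$
By Lemma 9, $H^*(Z,h)$ is one-dimensional, lies in degree $j-1$, and has $T=-1$. It is the cokernel of $H^{j-2}(Z)\to H^{j-2}(Z_s)$.

The difference of the iterated residues at the two points $(x,u)=(\pm\sqrt s,0)$ is a morphism $H^{j-2}(Z_s)\to\mathbb Q(2-j)$. It kills the image of $H^{j-2}(Z)$. It does not kill the class of the regular form $x^{-1}\bigwedge_i du_i/u_i$. So $H^{j-1}(Z,h)$ has weight $2j-4$.

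Embed $Z$ in $\mathbb C^j$ as the hypersurface $u_0u_1\cdots u_{j-2}=1$. Then $h$ is a coordinate. As in Step 3, the complement gives a rank-one variation in degree $j$, of weight $2j-2$ and with $T=-1$.

Use Lemma 8 to add this variation to any nonempty symmetric collection of allowed blocks with $p+q=j+1$, and apply Lemma 7. The resulting polynomial has $m'\ge j-2$, so [DS1] permits blocks of size $j-2$. But $H_G$ is nonzero and pure of weight $j+1$, so (1) gives the exact maximal size, which is 1.
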